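# Corner Points of the Capacity Region of the Multi-Antenna Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user Gaussian interference channel with multiple antennas and ask how fast one link can communicate while the other operates at its interference-free capacity. The answer is a corner point of the capacity region. For single antennas, this was Costa's missing corner point problem, which Polyanskiy and Wu settled. We determine both corner points for every multiple-input single-output (MISO) channel, every single-input multiple-output (SIMO) channel, and every multiple-input multiple-output (MIMO) channel with weak crosstalk. The converses hold for arbitrary codes. An optimal scheme superimposes a zero-forced private layer and a layer that both receivers decode. For the MISO channel with weak crosstalk, we obtain the corner in closed form from a cubic equation. We also determine the boundary of the MISO capacity region at distance $\epsilon$ from a corner to within $O(\epsilon^{2/3})$. When the private layer is active, giving up the rate $\epsilon$ on one link gains a rate of order $\sqrt\epsilon$ on the other.

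## I. Introduction

We consider two transmitter (TX) – receiver (RX) pairs that share a frequency band and do not cooperate, i.e., a two-user Gaussian interference channel (IC). Every terminal may have several antennas. Link 1 is required to operate at the capacity that it would have if link 2 were silent. The largest rate left for link 2 defines a corner point of the capacity region, and exchanging the links gives the other corner point.

Our objective is to find these points without restricting the codes or the decoders. They are the end points of the strongly Pareto-optimal boundary. They also give the exact limit of spectrum sharing when the primary link accepts no rate loss.

For single antennas, the corner points are known. Strong interference was solved in [2], [3], and one corner of the one-sided channel follows from [4], [5]. The argument in [5] for the remaining corner had a gap, see [6], and the problem stayed open for thirty years until Polyanskiy and Wu solved it [7]. Related approaches appear in [8], [9]. Gohari and Nair later showed that the boundary has a finite slope at this corner [10].

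Less is known for multiple antennas. The capacity region is known under several strong-interference conditions [11], [12]. The sum capacity is known under noisy-interference conditions and for some one-sided and mixed channels [11], [13], [14]. For general matrices, the region is known to within a constant gap [15]. The recent preprint [16] treats a model in which the admissible input ensembles are independent across vector symbols, a restriction that we do not make. To our knowledge, the corner points have been determined only in special regimes such as these, even for the MISO IC.

The single-antenna answer does not carry over. There, RX$_1$ must be able to decode the whole message of link 2. With several antennas, TX$_2$ can hide part of its signal from RX$_1$, and an arbitrary code need not separate the hidden part from the rest.

Our treatment of the MISO IC resembles the method of Lindblom, Karipidis, and Larsson [1] for single-stream beamforming with successive interference cancellation (SIC). They fix the rate of one link and maximize that of the other, separately for each decoding strategy. Using parameterizations such as [17], they write each beam in a basis aligned with and orthogonal to one channel, which leaves a scalar problem. Their results concern one achievable region. We show that, at and near a corner, the same kind of reduction applies to all codes, provided that TX$_2$ is given a second beam.

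### A. Contributions and Organization

Sec. II contains the model, and Sec. III the achievable rates. These are Han–Kobayashi rates [3], used with beamforming in [18]. The contributions are the following.

1) In Sec. IV, we prove the matching converse (Prop. 1). It covers all MISO and SIMO channels, all MIMO channels with weak crosstalk, and MIMO channels with strong crosstalk under a kernel condition. We use the entropy continuity of [7], and the observation from [9] that a maximal rate forces the estimation error of the interference to vanish. The new step extracts a common layer from an arbitrary code of TX$_2$, by means of a genie with slowly growing signal-to-noise ratio. The optimality of superposition under a related single-link constraint was shown in [19].

2) In Sec. V, we reduce the MISO corner to a scalar concave problem. For weak crosstalk, we solve it in closed form (Prop. 2) and find exactly when zero-forcing (ZF) is optimal (Prop. 3).

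3) In Sec. VI, we determine the MISO boundary near a corner (Props. 4 and 5). The continuity bound of [7] has an error of order $\sqrt\epsilon$, which is the size of the effect sought. We replace it by a bound with error $O(\epsilon^{2/3})$.

Sec. VII gives two examples. Sec. VIII concludes and lists the cases that remain open.

### B. Notation

Logarithms are natural, and $\gamma(M)\triangleq\log\det(I+M)$, also for scalar $M$. Random signals are blocks of $n$ symbols, and matrices act on each symbol. We let $\operatorname{cov}(X|U)$ be the error covariance of $\mathbb E[X_i|U]$, averaged over the $n$ symbols, and $\operatorname{mmse}(X|U)\triangleq n\operatorname{tr}\operatorname{cov}(X|U)$. The letter $Z$, with any index or prime, denotes white proper complex Gaussian noise of unit variance. The relative entropy is $D(\cdot\|\cdot)$ and the quadratic Wasserstein distance is $\mathsf W_2$.

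We often use the maximum-entropy bound $h(X|U)\le n\log\det(\pi e\operatorname{cov}(X|U))$. We also use the identity [20]
$$\frac{d}{d\rho}I(V;\sqrt\rho V+Z\,|\,U)=\operatorname{mmse}(V\,|\,\sqrt\rho V+Z,U),\tag{1}$$
whose right-hand side is non-increasing in $\rho$.

## II. System Model

The received signals are
$$Y_i=H_{ii}X_i+H_{ji}X_j+Z_i,\qquad i,j\in\{1,2\},\ j\ne i.$$
The complex channel matrices are constant and known, with $H_{ii}\neq0$. The inputs are independent and satisfy $\mathbb E\|X_i\|^2\le n$. We take them to have zero mean, which loses nothing. The capacity region is denoted by $\mathcal C$.

The interference-free capacity of link 1 is $\overline R_1=\max_{\operatorname{tr}K_1\le1}\gamma(H_{11}K_1H_{11}^H)$. The maximizer is the unique water-filling covariance. We write it as $WW^H$, where $W$ has full column rank $m$, and define
$$A\triangleq H_{11}W,\qquad F\triangleq H_{12}W,\qquad B\triangleq H_{21},\qquad H\triangleq H_{22}.$$
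Then $A$ has full column rank and $\overline R_1=\gamma(AA^H)$. We let $\Pi$ be the orthogonal projection onto the range of $A$.

The crosstalk of TX$_1$ is *weak* if $F^HF\preceq A^HA$, and *strong* if $F^HF\succeq A^HA$. One of these always holds when $m=1$. The condition $H_{12}^HH_{12}\preceq H_{11}^HH_{11}$ implies weak crosstalk.

Finally, we define the signals
$$N_1\triangleq H_{11}X_1+Z_1,\quad N_2\triangleq H_{12}X_1+Z_2,\quad V\triangleq BX_2,\quad S\triangleq V+Z_1 .$$

## III. Achievable Rates at a Corner Point

**Definition 1.** Let $R_2^\star(\epsilon)\triangleq\max\{R_2:(\overline R_1-\epsilon,R_2)\in\mathcal C\}$. The *corner point* is $(\overline R_1,R_2^\star(0))$. A pair of input blocks is *$\epsilon$-admissible* if $I(X_1;Y_1)\ge n(\overline R_1-\epsilon)$.

By Fano's inequality, for every $\eta>0$ there is an $(\epsilon+\eta)$-admissible pair with $I(X_2;Y_2)\ge n(R_2^\star(\epsilon)-\eta)$. Our converses therefore bound $I(X_2;Y_2)/n$ over admissible pairs, uniformly in $n$.

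For achievability, TX$_1$ uses a Gaussian codebook with covariance $K_1$. Put $P=H_{11}K_1H_{11}^H$ and $Q=H_{12}K_1H_{12}^H$. TX$_2$ superimposes a private Gaussian layer (covariance $K_p$, rate $R_p$) on a common one (covariance $K_c$, rate $R_c$). Put $K=K_c+K_p$. The following conditions are standard [3].

**RX$_1$ cancels the common layer.** It decodes this layer first and its own message second. This requires
$$R_c\le\gamma(P+BKB^H)-\gamma(P+BK_pB^H),\qquad R_1\le\gamma(P+BK_pB^H)-\gamma(BK_pB^H).\tag{2}$$

**RX$_2$ treats TX$_1$ as noise.** This requires $R_p\le\chi(K_p)$ and $R_c+R_p\le\chi(K)$, where $\chi(K)=\gamma(Q+HKH^H)-\gamma(Q)$.

**RX$_2$ decodes TX$_1$ jointly.** If $R_1\le\gamma(Q)$, the same two conditions suffice with $\chi(K)=\min\{\gamma(HKH^H),\ \gamma(Q+HKH^H)-R_1\}$.

Now take $K_1=WW^H$ and $\Pi BK_p=0$. The matrices $AA^H$ and $BK_pB^H$ then have orthogonal ranges, so
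$$\gamma(AA^H+BK_pB^H)=\overline R_1+\gamma(BK_pB^H),\tag{3}$$
and (2) permits $R_1=\overline R_1$. We let RX$_2$ treat weak crosstalk as noise and decode strong crosstalk. Put $\Gamma=\gamma(FF^H)$ in the weak case and $\Gamma=\overline R_1$ in the strong case. In both cases $\chi$ becomes
$$\psi(K)\triangleq\min\{\gamma(HKH^H),\ \gamma(FF^H+HKH^H)-\Gamma\},$$
where the second term is the smaller one in the weak case. Hence $R_2^\star(0)\ge\Psi$, with
$$\Psi\triangleq\max_{\substack{0\preceq K_p\preceq K,\ \operatorname{tr}K\le1\\ \Pi BK_p=0}}\min\Big\{\psi(K),\ \gamma(AA^H+BKB^H)-\gamma(AA^H+BK_pB^H)+\psi(K_p)\Big\}.\tag{4}$$

## IV. Converse at the Corner Point

In this section, we show that (4) cannot be exceeded.

### A. Two Entropy Bounds

The first lemma restates two published results in complex notation.

**Lemma 1.** *a) [7, Cor. 4] Let $E,E'\in\mathbb C^\ell$ be independent of $Z$, with $\mathbb E\|E\|^2\le\mathcal E$ and $\mathbb E\|E'\|^2\le\mathcal E$. Then*
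$$|h(E+Z)-h(E'+Z)|\le14\sqrt{\ell+\mathcal E}\ \mathsf W_2(E+Z,E'+Z).$$
*b) [21] If $G$ is proper Gaussian with covariance at most $\sigma^2I$, then $\mathsf W_2^2(N,G)\le\sigma^2D(N\|G)$ for every $N$.*

The second lemma is the MIMO wiretap bound of [22], [23]. We include a proof of the conditional block form that we need.

**Lemma 2.** *Let $(X,U)$ be independent of the noises and $\Sigma=\operatorname{cov}(X|U)$. Given matrices $M_1,M_2$, put $L_i=M_i\Sigma^{1/2}$ and $J_i=I+L_i^HL_i$. Let $\lambda_k$ be the eigenvalues of $J_2^{-1}J_1$, and $\omega(\Sigma)\triangleq\sum_k\max\{\log\lambda_k,0\}$. Then*
$$I(X;M_1X+Z|U)-I(X;M_2X+Z'|U)\le n\,\omega(\Sigma).$$
*Moreover, $\omega(\Sigma)=\gamma(M_1K_pM_1^H)-\gamma(M_2K_pM_2^H)$ for some $0\preceq K_p\preceq\Sigma$.*

*Proof.* Write $X-\mathbb E[X|U]=\Sigma^{1/2}X'$ with $\operatorname{cov}(X'|U)\preceq I$. Choose an invertible $\Theta$ with $\Theta^HJ_2\Theta=I$ and $\Theta^HJ_1\Theta=\operatorname{diag}(\lambda_k)$. Choose $L_0$ with $\Theta^HL_0^HL_0\Theta=\operatorname{diag}(\max\{\lambda_k-1,0\})$.

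Then $L_1^HL_1\preceq L_2^HL_2+L_0^HL_0$, so $L_1X'+Z$ is a degraded version of $(L_2X'+Z',L_0X'+Z'')$. The difference in the lemma is thus at most
$$I(X';L_0X'+Z''\,|\,L_2X'+Z',U)\le n\gamma(L_0J_2^{-1}L_0^H)=n\,\omega(\Sigma).$$
Here we used that the linear estimator $J_2^{-1}L_2^H$ has error covariance at most $J_2^{-1}$.

For the last claim, let $\Theta_+$ consist of the columns of $\Theta$ with $\lambda_k>1$, and let $\Pi_+$ project onto their span. Then $\gamma(L_i\Pi_+L_i^H)=\log\det(\Theta_+^HJ_i\Theta_+)-\log\det(\Theta_+^H\Theta_+)$. Hence $K_p=\Sigma^{1/2}\Pi_+\Sigma^{1/2}$ has the required property. ∎

### B. Structure of Admissible Inputs

Fix a sequence of $\epsilon$-admissible pairs with $\epsilon\downarrow0$ and $I(X_2;Y_2)/n\ge R_2^\star(0)-\epsilon$. In this section, $o(n)$ means $n$ times a quantity that vanishes along the sequence. Let $G_1$ and $G_2$ be i.i.d. proper Gaussian blocks with covariances $I+AA^H$ and $I+FF^H$, independent of everything else.

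**Lemma 3.** *We have $\operatorname{cov}(X_1)\to WW^H$ and $D(N_1\|G_1)=o(n)$. For weak or strong crosstalk, $I(X_1;N_2)\ge n\Gamma-o(n)$. For weak crosstalk, also $D(N_2\|G_2)=o(n)$.*

*Proof.* With $K_1=\operatorname{cov}(X_1)$,
$$n(\overline R_1-\epsilon)\le I(X_1;Y_1)\le I(X_1;N_1)\le n\gamma(H_{11}K_1H_{11}^H)\le n\overline R_1 .$$
Compactness and the uniqueness of the maximizer give $K_1\to WW^H$. Therefore
$$D(N_1\|G_1)=n\overline R_1-I(X_1;N_1)+o(n),\qquad D(N_2\|G_2)=n\gamma(FF^H)-I(X_1;N_2)+o(n).\tag{5}$$
The first of these is $o(n)$.

Next, apply Lem. 2 to $X_1$, with $M_1=H_{11}$, $M_2=H_{12}$, and constant $U$. The function $\omega$ is continuous. At $\Sigma=WW^H$, the $\lambda_k$ are the eigenvalues of $(I+F^HF)^{-1}(I+A^HA)$, possibly together with ones. They are all at least 1 in the weak case and all at most 1 in the strong case. In both cases $\omega(WW^H)=\overline R_1-\Gamma$, which gives the bound on $I(X_1;N_2)$. The last claim follows from (5). ∎

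The next lemma says that RX$_1$ can reconstruct the interference that falls in its signal space.

**Lemma 4.** *We have $\operatorname{mmse}(\Pi V|S)=o(n)$.*

*Proof.* Since $I(X_1;Y_1)=h(Y_1)-h(S)$, admissibility gives
$$I(V;S)\le h(V+N_1)-h(Z_1)-n(\overline R_1-\epsilon).\tag{6}$$
Adding the independent block $V$ does not increase $\mathsf W_2$. Thus Lems. 1 and 3 give $h(V+N_1)=h(V+G_1)+o(n)$, and (6) yields $I(V;S)\le I(V;V+G_1)+o(n)$.

Let $\theta>0$ be the smallest eigenvalue of $A^HA$, so that $AA^H\succeq\theta\Pi$. Then $V+G_1$ is a degraded version of the pair $\big((I-\Pi)S,\ \Pi V+\sqrt{1+\theta}\,\Pi Z_1\big)$. We integrate (1) for $\Pi V$, conditioned on $(I-\Pi)S$, from $\rho=1/(1+\theta)$ to $1$. This gives
$$I(V;S)-I(V;V+G_1)\ge\frac{\theta}{1+\theta}\operatorname{mmse}(\Pi V|S),$$
and the claim follows. ∎

### C. The Corner Point

**Proposition 1.** *We have $R_2^\star(0)=\Psi$ in each of the following cases:*

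*a) the crosstalk of TX$_1$ is weak;*

*b) the crosstalk of TX$_1$ is strong, and either $\ker\Pi B=\ker B$ or $\Pi B=0$.*

*In particular, (4) gives both corner points of every MISO IC, of every SIMO IC, and of every MIMO IC in which both TXs have weak crosstalk.*

*Proof.* Let $K=\operatorname{cov}(X_2)$. Suppose that $(X_2,U)$ is independent of $(X_1,Z_1,Z_2)$, and let $\Sigma=\operatorname{cov}(X_2|U)$. The information $I(X_2;Y_2|U)$ is at most $I(X_2;Y_2|X_1,U)$, and it equals $h(Y_2|U)-h(N_2)$. The maximum-entropy bound thus gives
$$I(X_2;Y_2|U)\le\min\big\{n\gamma(H\Sigma H^H),\ n\gamma(H_{12}K_1H_{12}^H+H\Sigma H^H)-I(X_1;N_2)\big\}.\tag{7}$$
By Lem. 3, this is at most $n\psi(\Sigma)+o(n)$. For constant $U$, we obtain
$$I(X_2;Y_2)\le n\psi(K)+o(n).\tag{8}$$
If $\Pi B=0$, then $K_p=K$ is feasible in (4), and (8) completes the proof.

Otherwise, we construct a common layer. Let $\delta=\operatorname{mmse}(\Pi V|S)/n$, and put
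$$U=\sqrt\rho\,\Pi V+Z',\qquad\rho=(\delta+\epsilon)^{-1/2}.$$
By Lem. 4, $\rho\to\infty$ and $I(V;U|S)\le\rho\delta n=o(n)$. Estimating $\Pi V$ by $\Pi U/\sqrt\rho$ shows that
$$\operatorname{tr}(\Pi B\Sigma B^H\Pi)\le m/\rho\to0.\tag{9}$$
Expanding $I(V;U,S)$ in two ways, we get
$$I(X_2;U)=I(V;U)=I(V;S)-I(X_2;S|U)+o(n).$$
We bound $I(V;S)$ by (6) and maximum entropy, and use $I(X_2;Y_2)\le I(X_2;U)+I(X_2;Y_2|U)$. The result is
$$I(X_2;Y_2)\le n\big[\gamma(AA^H+BKB^H)-\overline R_1\big]+I(X_2;Y_2|U)-I(X_2;S|U)+o(n).\tag{10}$$

In case a), Lems. 1 and 3 let us replace $N_2$ by $G_2$:
$$I(X_2;Y_2|U)=h(HX_2+N_2|U)-h(N_2)=I(X_2;HX_2+G_2|U)+o(n).$$
Here Lem. 1 a) is applied for each value of $U$, and the factor $\sqrt{\ell+\mathcal E}$ is averaged by Jensen's inequality. Now use Lem. 2 with $M_1=(I+FF^H)^{-1/2}H$ and $M_2=B$. It gives a matrix $0\preceq K_p\preceq\Sigma$ with
$$I(X_2;Y_2|U)-I(X_2;S|U)\le n\big[\psi(K_p)-\gamma(BK_pB^H)\big]+o(n).\tag{11}$$

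In case b), take $K_p=\Sigma$. By (9) and $\ker\Pi B=\ker B$, we have $BK_pB^H\to0$. Then (11) follows from (7), Lem. 3, and $I(X_2;S|U)\ge0$.

In both cases $K_p\preceq\Sigma\preceq K$. Pass to a subsequence on which $(K,K_p)$ converges. By (9), the limit is feasible in (4). Inserting (11) in (10) and using (3), we see that $R_2^\star(0)$ is at most the second term of (4). By (8), it is also at most the first. Hence $R_2^\star(0)\le\Psi$.

For MISO and SIMO channels $m=1$, so the crosstalk is weak or strong. In the MISO case $\Pi=I$. In the SIMO case $B$ is a single column, so either $\Pi B=0$ or both kernels are trivial. The other corner follows by exchanging the links. ∎

With single antennas and $B\neq0$, the constraint forces $K_p=0$, and (4) reduces to the known corner points [7].

## V. Corner Points of the MISO IC

In this section, we evaluate (4) when each RX has one antenna and each TX has at least two.

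### A. Parameterization

We use the bases of [1]. Let $X$ be the component of $X_1$ along the direct channel, and $\tilde X$ the orthogonal component that reaches RX$_2$. Let $T$ be the component of $X_2$ along the crosstalk channel, and $\tilde T$ the orthogonal component that reaches RX$_2$. No other component is received. With suitable phases,
$$Y_1=aX+bT+Z_1,\qquad Y_2=e^{\mathrm i\vartheta}(cX+\tilde c\tilde X)+dT+\tilde d\tilde T+Z_2,$$
where $a>0$ and $b,c,\tilde c,d,\tilde d\ge0$. The phase $\vartheta$ plays no role below. Prop. 1 covers $b=0$ directly, so we assume $b>0$ from now on. Define $\tau\triangleq b^2/(1+a^2)$ and
$$\psi_q(p)\triangleq\begin{cases}\gamma(q+p)-\gamma(q),&c\le a,\\ \min\{\gamma(p),\ \gamma(q+p)-\overline R_1\},&c>a.\end{cases}$$

In the coordinates $(T,\tilde T)$, the constraint in (4) gives $K_p=\operatorname{diag}(0,z^2)$. Let $K_c$ have diagonal $(x^2,y^2)$. Replacing $K_c$ by the single beam $(x,y)$ maximizes the power at RX$_2$ and changes nothing else. Therefore
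$$R_2^\star(0)=\max_{\substack{x,y,z\ge0\\x^2+y^2+z^2\le1}}\min\big\{\psi_q(p_c+p_p),\ \gamma(\tau x^2)+\psi_q(p_p)\big\},\tag{12}$$
with $q=c^2$, $p_c=(dx+\tilde dy)^2$, and $p_p=\tilde d^2z^2$.

Both terms are non-decreasing in $z$, so we may use full power. Both are concave in $(K_c,z^2)$. For fixed $x$ and full power, the first term is non-decreasing in $y$ and the second is non-increasing. The best $y$ is thus their crossing point or an end point. What remains is a concave maximization over the scalar $x^2\in[0,1]$.

### B. Closed-Form Solution for Weak Crosstalk

Let $c\le a$ and $d,\tilde d>0$. Define
$$\nu_0=1+c^2,\qquad\nu_1=\nu_0+\tilde d^2,\qquad g=\tau\nu_1+\tilde d^2-d^2.$$
The two terms of (12) are $\log(f_1/\nu_0)$ and $\log(f_2/\nu_0)$, where
$$f_1=\nu_0+p_c+p_p,\qquad f_2=(1+\tau x^2)(\nu_0+p_p).$$
For $t$ in the interval $\mathcal T=\{t\ge0:\tau\nu_0\le(d+\tilde dt)^2\le\tau\nu_1\}$, consider the point
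$$z^2=\frac{(d+\tilde dt)^2-\tau\nu_0}{\tau\tilde d^2},\qquad x^2=\frac{1-z^2}{1+t^2},\qquad y=tx.\tag{13}$$

**Proposition 2.** *The maximum in (12) is attained at one of the following points, of which there are at most seven:*

1. *the ZF point $(x,y,z)=(0,0,1)$;*
2. *the maximum-ratio point $(d,\tilde d,0)/\sqrt{d^2+\tilde d^2}$;*
3. *the point with $y=0$, $z^2=1-x^2$, and $x^2=(\tau\nu_1-\tilde d^2)/(2\tau\tilde d^2)$ clipped to $[0,1]$;*
4. *if $\mathcal T$ is nonempty, the points (13) for which $t$ is the left end of $\mathcal T$ or a root in $\mathcal T$ of*
$$(\tilde d-dt)(g-2d\tilde dt)=d\tilde d(d+\tilde dt)(1+t^2).\tag{14}$$

*Proof.* Take an optimum with full power. If $f_1\ne f_2$ there, it is a local maximum of the smaller function. By the concavity noted above, it is then the global maximum of that function. The unique maximizers of $f_1$ and $f_2$ are points 2 and 3.

Suppose that $f_1=f_2$. If $x=0$, then $f_2\le\nu_1$, and point 1 is at least as good. If $x>0$, put $t=y/x$. The equation $f_1=f_2$ reads $(d+\tilde dt)^2=\tau(\nu_0+\tilde d^2z^2)$, which is (13). Along this curve,
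$$f_1=f_2=\frac{(d+\tilde dt)^2(g-2d\tilde dt)}{\tau\tilde d^2(1+t^2)}.$$
Its logarithmic derivative vanishes exactly when (14) holds. The right end of $\mathcal T$ gives point 1. ∎

The region of [1] in which both RXs treat interference as noise ends at the ZF point. We can now tell when this point is a corner of the capacity region. Let $t_0=\max\{0,(\tilde d^2-d^2)/(2d\tilde d)\}$.

**Proposition 3.** *The ZF point is optimal, i.e., $R_2^\star(0)=\log(\nu_1/\nu_0)$, if and only if*
$$\tau\nu_1\le\tilde d^2(1+t_0^2).\tag{15}$$
*If (15) is strict, there is a $\theta>0$ such that $\min\{f_1,f_2\}\le\nu_1-\theta(x^2+y^2)$ at all full-power points.*

*Proof.* With full power, $f_1=\nu_1+e_1$ and $f_2=\nu_1+e_2-\tau\tilde d^2x^2(x^2+y^2)$, where
$$e_1=(d^2-\tilde d^2)x^2+2d\tilde dxy,\qquad e_2=\tau\nu_1x^2-\tilde d^2(x^2+y^2).$$
If (15) fails, both forms are positive on a ray $y=tx$ with $t$ slightly above $t_0$. Points on this ray near the origin improve on ZF.

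If (15) holds, then $e_1<0$ for $y<t_0x$ and $e_2\le0$ for $y\ge t_0x$. Hence ZF is optimal. If (15) is strict, $\min\{e_1,e_2\}$ is negative on the unit quarter circle. Compactness and homogeneity then give $\theta$. ∎

## VI. The MISO Boundary Near a Corner Point

In this section, link 1 gives up a small rate $\epsilon$. We assume $c\ne a$. The constants in $O(\cdot)$ depend only on the channel, and in particular not on $n$.

The loss can be spent in two ways. TX$_1$ can turn its beam by an amplitude $u$, and the private beam of TX$_2$ can leak with an amplitude $v$. Let $\Phi(u,v)$ be the right-hand side of (12) with
$$q=(c\mp\tilde cu)^2,\qquad p_c=(dx+\tilde dy)^2,\qquad p_p=(dv+\tilde dz)^2,\tag{16}$$
where the upper sign applies for $c<a$. The function $\Phi$ is Lipschitz on $[0,1]^2$, and $\Phi(0,0)=R_2^\star(0)$. Put $\kappa\triangleq a^2/(1+a^2)$.

### A. A Sharper Entropy Bound

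For a block $V$ of $n$ scalars with finite power, define
$$\mathcal I(\rho)=\tfrac1nI(V;\sqrt\rho V+Z),\qquad\mu(\rho)=\tfrac1n\operatorname{mmse}(V|\sqrt\rho V+Z).$$
By (1), $\mathcal I'=\mu$. The next lemma compares a nearly Gaussian noise with a slightly weaker Gaussian noise.

**Lemma 5.** *Let $N$ be independent of $V$, with $\mathbb E\|N\|^2\le n\sigma^2$ and $D(N\|\sigma Z)\le n\epsilon$. For every $\eta>0$,*
$$\tfrac1nh(V+N)\le\log(\pi e\sigma^2)+\mathcal I\Big(\frac{(1+\eta)^2}{\sigma^2}\Big)+\frac{\eta^2}{2}+\frac{(1+\eta)\epsilon}{\eta}.$$

*Proof.* Put $\beta=(1+\eta)/\sigma^2$ and $\rho=(1+\eta)\beta$, so that $\beta\sigma=\sqrt\rho$. Let $V'$ be an independent copy of $V$, and let $\mathbb E'$ average over $V'$ only. The entropy is at most the cross entropy with respect to the density of $V'+Z'/\sqrt\beta$. Hence
$$h(V+N)\le n\log\frac\pi\beta+\beta\,\mathbb E\|N\|^2-\mathbb E\log\mathbb E'e^{-\beta\|V-V'\|^2-2\beta\operatorname{Re}\langle N,V-V'\rangle}.$$
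By Lem. 1 b), we can write $N=\sigma Z+\Delta$, where $(Z,\Delta)$ is independent of $(V,V')$ and $\mathbb E\|\Delta\|^2\le n\sigma^2\epsilon$. Since $2\operatorname{Re}\langle\Delta,V-V'\rangle\le\eta\|V-V'\|^2+\|\Delta\|^2/\eta$, the exponent is at least
$$-\rho\|V-V'\|^2-2\sqrt\rho\operatorname{Re}\langle Z,V-V'\rangle-\beta\|\Delta\|^2/\eta .$$
By the definition of mutual information,
$$n\mathcal I(\rho)=-\mathbb E\log\mathbb E'e^{-\rho\|V-V'\|^2-2\sqrt\rho\operatorname{Re}\langle Z,V-V'\rangle}.$$
Collecting the terms and using $\eta-\log(1+\eta)\le\eta^2/2$ proves the claim. ∎

### B. Beam Parameters of an Arbitrary Code

Fix an $\epsilon$-admissible pair, with $\epsilon$ small. Here $V=bT$ and $N_1=aX+Z_1$. Let
$$u^2=\mathbb E\|\tilde X\|^2/n,\qquad s=\mathbb E\|T\|^2/n,\qquad\sigma^2=1+a^2.$$
Since $\mathbb E\|N_1\|^2\le n\sigma^2$, we have
$$D(N_1\|\sigma Z)\le n\overline R_1-I(X_1;N_1)\le n\epsilon.\tag{17}$$

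**Lemma 6.** *There is a $U=\sqrt\rho V+Z'$ such that, with $v^2=\operatorname{mmse}(T|U)/n$,*
$$u^2+b^2v^2\le\epsilon/\kappa+O(\epsilon^2),\qquad I(X_2;U)\le n\big[\gamma(\tau s)+O(\epsilon^{2/3})\big].$$

*Proof.* From (6) and maximum entropy, $\mathcal I(1)\le\gamma(\tau s)+\epsilon$. From (6), (17), and Lem. 5 with $\eta=\epsilon^{1/3}$,
$$\mathcal I(1)-\mathcal I(\rho_0)\le O(\epsilon^{2/3}),\qquad\rho_0=(1+\eta)^2/\sigma^2.$$
The left-hand side is at least $(1-\rho_0)\mu(1)$, and $1-\rho_0\to\kappa>0$. Hence $\mu(1)=O(\epsilon^{2/3})$.

Next, let $P=a^2(1-u^2)$ and $\delta=\gamma(P)-\overline R_1+\epsilon$. Admissibility gives $\delta\ge0$, and concavity gives $\delta\le\epsilon-\kappa u^2$. In particular, $P=a^2-O(\epsilon)$.

For any $\rho$, the block $U_\rho=\sqrt\rho V+Z'$ is independent of $X_1$. Therefore
$$\overline R_1-\epsilon\le\tfrac1n\big[h(Y_1|U_\rho)-h(S|U_\rho)\big]\le\gamma(P+\mu(\rho))-\big[\mathcal I(\rho+1)-\mathcal I(\rho)\big],$$
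since two independent observations of $V$ add their signal-to-noise ratios. The last bracket is at least $\mu(\rho+1)$. We obtain the recursion
$$\mu(\rho+1)\le\delta+\frac{\mu(\rho)}{1+P},$$
and hence
$$\mu(j+1)\le\frac{1+P}{P}\,\delta+\frac{\mu(1)}{(1+P)^j},\qquad j=0,1,2,\dots$$

Choose $k=O(\log(1/\epsilon))$ with $(1+P)^{-k}\le\epsilon^2$, and put $U=U_{k+1}$. Since $(1+P)/P=1/\kappa+O(\epsilon)$,
$$b^2v^2=\mu(k+1)\le\epsilon/\kappa-u^2+O(\epsilon^2).$$
Finally,
$$\mathcal I(k+1)-\mathcal I(1)\le\sum_{j=1}^k\mu(j)=O(k\epsilon+\mu(1))=O(\epsilon^{2/3}),$$
and $I(X_2;U)=n\mathcal I(k+1)$. ∎

Let $\Xi=cX+\tilde c\tilde X$ and $q_0=\mathbb E\|\Xi\|^2/n$.

**Lemma 7.** *If $c<a$, then $I(X_1;N_2)\ge n[\gamma(q_0)-O(\epsilon)]$. If $c>a$, then $I(X_1;N_2)\ge n[\overline R_1-O(\epsilon)]$.*

*Proof.* By circular symmetry, we may take $N_2=\Xi+Z_2$. By Lem. 6, $u^2=O(\epsilon)$.

For $c<a$, couple the noises so that
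$$N_2=(c/a)N_1+\tilde c\tilde X+\sqrt{1-c^2/a^2}\,Z'.$$
Compare $(N_1,N_2)$ with the Gaussian pair obtained by replacing $N_1$ by $\sigma Z$ and $\tilde X$ by zero. The second block of that pair has variance $1+c^2$. The chain rule, the convexity of $D$, and (17) give
$$D\big(N_2\,\|\,\sqrt{1+c^2}\,Z\big)\le n\epsilon+\frac{n\tilde c^2u^2}{1-c^2/a^2}=nO(\epsilon).$$
Therefore
$$\tfrac1nh(N_2)\ge\log\pi(1+c^2)+\frac{1+q_0}{1+c^2}-O(\epsilon)\ge\log\pi e(1+q_0)-O(\epsilon),$$
where the last step uses $w\ge1+\log w$.

For $c>a$, couple the noises so that
$$N_1=(a/c)N_2-(a\tilde c/c)\tilde X+\sqrt{1-a^2/c^2}\,Z'.$$
Maximum entropy gives
$$I(X_1;N_1|N_2)\le n\gamma\Big(\frac{a^2\tilde c^2u^2}{c^2-a^2}\Big)=nO(\epsilon).$$
The claim follows from $n(\overline R_1-\epsilon)\le I(X_1;N_1)\le I(X_1;N_2)+I(X_1;N_1|N_2)$. ∎

### C. The Square-Root Law

**Proposition 4.** *For the MISO IC with $b>0$ and $c\ne a$, as $\epsilon\downarrow0$,*
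$$R_2^\star(\epsilon)=\max_{\substack{u,v\ge0\\u^2+b^2v^2\le\epsilon/\kappa}}\Phi(u,v)+O(\epsilon^{2/3}).\tag{18}$$

*Proof.* We first note that scaling $(u,v)$ by $1-O(\epsilon)$ changes $\Phi$ by $O(\epsilon^{3/2})$. Hence the budget $\epsilon/\kappa$ may be changed by $O(\epsilon^2)$ without affecting (18).

For achievability, TX$_1$ uses the beam $(\sqrt{1-u^2},\mp u)$. TX$_2$ uses the common beam $\sqrt{1-v^2}\,(x,y)$ and the private beam $(v,\sqrt{1-v^2}\,z)$. The power constraints hold, and (2) permits
$$R_1=\gamma\Big(\frac{a^2(1-u^2)}{1+b^2v^2}\Big)=\overline R_1-\kappa(u^2+b^2v^2)+O(\epsilon^2).$$
RX$_2$ treats TX$_1$ as noise if $c<a$. If $c>a$, it decodes TX$_1$, which is allowed for small $\epsilon$. The rate bounds of Sec. III differ from the terms of $\Phi$ by $O(\epsilon)$.

For the converse, Def. 1 with $\eta=\epsilon^2$ shows that it suffices to bound $I(X_2;Y_2)/n$ for $\epsilon$-admissible pairs. Take $U$ from Lem. 6. In the coordinates $(T,\tilde T)$, let $\Sigma=\operatorname{cov}(X_2|U)$ have diagonal $(v^2,z^2)$, and let $\operatorname{cov}(X_2)-\Sigma\succeq0$ have diagonal $(x^2,y^2)$. Then $x^2+y^2+z^2\le1$ and $s=x^2+O(\epsilon)$.

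Define $q,p_c,p_p$ by (16). By the Cauchy–Schwarz inequality, the signal $dT+\tilde d\tilde T$ has power at most $p_c+p_p$. Its error power given $U$ is at most $p_p$.

Admissibility implies $1-O(\epsilon)\le\mathbb E\|X\|^2/n\le1$. The triangle inequality thus gives $q_0\ge q-O(\epsilon)$ for $c<a$, and $q_0\le q$ for $c>a$. Inserting Lem. 7 in (7), we get
$$I(X_2;Y_2)\le n[\psi_q(p_c+p_p)+O(\epsilon)],\qquad I(X_2;Y_2|U)\le n[\psi_q(p_p)+O(\epsilon)].$$
Adding the bound on $I(X_2;U)$ from Lem. 6 to the second inequality gives
$$I(X_2;Y_2)\le n[\gamma(\tau x^2)+\psi_q(p_p)+O(\epsilon^{2/3})].$$
Hence $I(X_2;Y_2)/n\le\Phi(u,v)+O(\epsilon^{2/3})$, and $(u,v)$ meets the budget up to $O(\epsilon^2)$. ∎

**Proposition 5.** *Let $b,d,\tilde d>0$ and $c\ne a$.*

*a) If some maximizer of (12) has $z>0$, then $R_2^\star(\epsilon)-R_2^\star(0)$ is of exact order $\sqrt\epsilon$.*

*b) If $c<a$ and (15) is strict, then*
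$$R_2^\star(\epsilon)=\log\frac{\nu_1}{\nu_0}+\frac{2\tilde d}{\nu_1}\sqrt{\frac{\epsilon}{\kappa}\Big(\frac{c^2\tilde c^2\tilde d^2}{\nu_0^2}+\frac{d^2}{b^2}\Big)}+O(\epsilon^{2/3}).\tag{19}$$

*Proof.* a) The upper bound follows from (18), since $\Phi$ is Lipschitz. For the lower bound, keep the maximizer and take $u=0$ and $v=\sqrt{\epsilon/\kappa}/b$. Then $p_p$ grows by at least $2d\tilde dzv$. The slope of $\psi_q$ is bounded away from zero on bounded sets, so both terms grow by a constant times $\sqrt\epsilon$.

b) Consider full-power points. Their values of $p_c$ and $z$ differ from those of the ZF point by $O(x^2+y^2)$. Each term of $\Phi$ is smooth in $(p_c,z,u,v)$. Hence the change that $(u,v)$ causes in a term equals the change at the ZF point, up to $O((u+v)(x^2+y^2))$.

The two terms coincide at the ZF point. By Prop. 3, every other point starts with a deficit of at least a constant times $x^2+y^2$. Thus the ZF point remains optimal for small $u,v$, and
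$$\Phi(u,v)=\gamma\Big(\frac{(\tilde d+dv)^2}{1+(c-\tilde cu)^2}\Big)=\log\frac{\nu_1}{\nu_0}+\frac{2c\tilde c\tilde d^2}{\nu_0\nu_1}\,u+\frac{2d\tilde d}{\nu_1}\,v+O(\epsilon).$$
Maximizing the linear part over the ellipse in (18) gives (19). ∎

In case a), the corner does not maximize any weighted sum-rate that gives link 2 a positive weight. This is in contrast to the finite slope of the single-antenna channel [10].

## VII. Numerical Illustrations

We evaluate the results for $a^2=d^2=\tilde d^2=15$ and $c^2=\tilde c^2=3$. Then $\overline R_1$ is 4 bits per channel use (bpcu), $\nu_0=4$, and $\nu_1=19$.

First, let $b^2=60$, so that $\tau=15/4$. The cubic (14) becomes $(2t-1)(2t^2-t+15)=0$, whose only real root is $t=1/2$. Tab. I lists the candidates of Prop. 2.

*Table I. Candidates for the corner point when $b^2=60$.*

| Candidate | $(x^2,y^2,z^2)$ | $\min\{f_1,f_2\}$ |
|---|---|---|
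| ZF | $(0,0,1)$ | 19 |
| Maximum ratio | $(1/2,1/2,0)$ | 11.5 |
| Point 3 | $(1/2,0,1/2)$ | 19 |
| $t=0$ | $(1,0,0)$ | 19 |
| $t=1/2$ | $(8/15,2/15,1/3)$ | 27 |

The corner rate is $\log_2(27/4)\approx2.755$ bpcu. For comparison, consider single-stream beamforming with SIC at $R_1=\overline R_1$. RX$_2$ cannot decode link 1, since $c<a$. RX$_1$ either requires ZF or decodes all of link 2, and both options limit link 2 to $\log_2(19/4)\approx2.248$ bpcu. The second beam is thus worth about half a bit, and no code can gain more.

Second, let $b^2=8$. Now (15) is strict, and ZF is optimal at the corner. By (19), in nats,
$$R_2^\star(\epsilon)=\log\frac{19}{4}+\frac{2\sqrt{165}}{19}\sqrt\epsilon+O(\epsilon^{2/3}).$$

## VIII. Conclusion

We determined the corner points of the capacity region for all MISO and SIMO ICs and for MIMO ICs with weak crosstalk. For the MISO IC, a few beam parameters describe the best code at a corner exactly, and near a corner to within $O(\epsilon^{2/3})$.

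Three cases remain open. The first is the corner point when link 1 uses several streams and its crosstalk is weak in some directions and strong in others. The second is strong crosstalk without the conditions of Prop. 1 b), which requires several antennas at both TX$_2$ and RX$_1$. The third is the behavior near the MISO corner when $c=a$, although Prop. 2 gives the corner itself.
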